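# Sharp cone structure for kernelized spectral clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schiebinger, Wainwright and Yu showed that the normalized Laplacian embedding of a sample from a well-separated nonparametric mixture concentrates in orthogonal cones. We determine the sharp trade-off in their theorem. The fraction of points outside cones of angle θ is O(ε/θ), where ε is at most linear in the overlap and in (log n)/n. This holds down to θ of order ε log(1/ε), and both the trade-off and the logarithm are optimal. No coupling assumption is needed, and the required sample size is nearly linear in the inverse spectral gap of the components. The argument also improves the continuum cone theorem of García Trillos, Hoffmann and Hosseini, and the θ⁻² tail given by the structure theorem for well-clustered graphs.

## 1. Setting and previous results

Throughout, $C$ and $c$ denote positive absolute constants.

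We use the setting of [SWY]. Let $k$ be a continuous positive semidefinite kernel on a compact metric space $\mathcal X$, with $0\le k\le b$. Let $P=\sum_{m=1}^K w_mP_m$ be a mixture with $K\ge2$, positive weights and $\dim L^2(P)\ge K$. Put $q_m^2(x)=\int k(x,y)\,dP_m(y)$, and assume $q_m\ge r>0$ on the support of $P_m$. Write
$$B=b/r^2,\qquad \kappa=\max_m\frac{\int q_m^2\,dP_m}{\min_{\operatorname{supp}P_m}q_m^2}\le B,$$
$$\mu_m=w_mP_m,\quad D_m=w_mq_m^2,\quad D=\sum_mD_m,\quad V_m=\int D\,d\mu_m,\quad U_m=\int D_m\,d\mu_m .$$
Let $\pi_m=D_m\mu_m/U_m$ be the degree-weighted version of $P_m$.

Let $T$ be the operator on $L^2(P)$ with kernel $k(x,y)/\sqrt{D(x)D(y)}$. Its eigenvalues are $1=\lambda_1\ge\lambda_2\ge\dots\ge0$, padded with zeros in finite dimension. Let $u_1,\dots,u_K$ be top orthonormal eigenfunctions, and set
$$f_j=u_j/\sqrt D,\quad F=(f_1,\dots,f_K),\quad \mathcal R=\operatorname{span}\{u_j\},\quad\mathcal Q=\operatorname{span}\{q_m\}.$$
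The *gap* of a distribution is $1-\lambda_2$ for the operator built from that distribution alone. Let $\gamma_m$ be the gap of $P_m$. Our parameters are
$$\gamma=\min_m\gamma_m>0,\qquad \phi_m=1-U_m/V_m,\qquad\phi=\max_m\phi_m,\qquad\sigma=1-\lambda_K .$$

The parameters of [SWY] are the similarity $\mathcal S=\max_{l\ne m}\mathcal S(P_m,P_l)$, a coupling parameter $\mathcal C$, and the indivisibility $\Gamma$, which is the least Cheeger constant of a component. From the definitions, $\phi_m=\sum_{l\neq m}w_l\,\mathcal S(P_m,P_l)$. Together with Cheeger's inequality [LS] this gives
$$\phi\le\mathcal S,\qquad\gamma\ge\Gamma^2/8 .$$
We will also see that $\sigma\le2\phi$.

Given i.i.d. labelled samples $(X_i,Z_i)_{i\le n}$, let $\Phi(X_i)\in\mathbb R^K$ list the $i$-th entries of the top $K$ eigenvectors of the degree-normalized kernel matrix. For an orthonormal basis $e_1,\dots,e_K$, put
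$$\alpha_m(\theta)=\frac{\#\{i:Z_i=m,\ \angle(\Phi(X_i),e_m)\ge\theta\}}{\#\{i:Z_i=m\}} .$$
The embedding has *$(\alpha,\theta)$-orthogonal cone structure* if $\max_m\alpha_m(\theta)\le\alpha$ for some such basis.

**The results of [SWY].** Under a smallness condition, their Theorem 1 gives
$$\|\Pi_{\mathcal Q}-\Pi_{\mathcal R}\|_{\rm HS}\le16\sqrt{12+b_{\max}}\;\frac{\sqrt{K(\mathcal S+\mathcal C)}}{w_{\min}\Gamma^2},$$
where $b_{\max}$ is a constant of the normalized component kernels. They suggest that the square root might be removable.

Their main result is Theorem 2. Fix $K,w_{\min},b,r$ and the confidence level, and put $\Delta_n=(\sqrt{\mathcal S+\mathcal C}+n^{-1/2})/\Gamma^2$. The theorem requires $\Delta_n\lesssim\Gamma^2$. At best it gives $\alpha\lesssim\Delta_n$ and $\theta\lesssim\sqrt{\Delta_n}$. (We read their bound on "$|\cos\theta|$" as their proof does, as a bound on the deviation from orthogonality.)

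**Later work.** García Trillos, Hoffmann and Hosseini [GHH] treat vanishing bandwidth. For the limiting differential operator, with fixed $K$ and weights, their bound on the mass outside the cones has order $(\sqrt{\mathcal C'/\Theta}+\sqrt{\mathcal S'})/\theta^2$. Their parameters are recalled before Theorem 3.

For graphs, the structure theorem of Peng, Sun and Zanetti [PSZ], as sharpened by Macgregor and Sun [MS], bounds the total squared deviation of $F$ from the cluster centres by $K\phi/(1-\lambda_{K+1})$. This gives exceptional mass $K\phi/((1-\lambda_{K+1})\theta^2)$, and leaves the eigengap as a hypothesis. Entrywise bounds such as [BDS, LPZZ] use stronger connectivity or distributional assumptions.

## 2. New results

Let $\omega(t)=t\log(e+1/t)$, with $\omega(0)=0$. This function is increasing, $\omega(t)\ge t$, and $\omega(at)\le a\,\omega(t)$ for $a\ge1$.

**Theorem 1 (main theorem).** *Let $0<\delta\le1/2$ and $n\ge CB\log(n/\delta)/(w_{\min}\gamma)$. Put*
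$$\phi_n=\phi+\frac{B\log(n/\delta)}{n\,w_{\min}^2},\qquad\varepsilon_n=\frac K\gamma\min\Big\{\phi_n,\frac{K\sigma}\delta\Big\}.$$
*With probability at least $1-\delta$ there is an orthonormal basis such that*
$$\sum_{m=1}^K\alpha_m(\theta)\le\frac{C\kappa\,\varepsilon_n}\theta\qquad\text{for all }\theta\text{ with }\ C\big(\phi_n+\omega(\varepsilon_n)\big)\le\theta\le\frac\pi4 .$$

For fixed $K,w_{\min},b,r,\delta$ we have $\varepsilon_n\lesssim E_n:=(\mathcal S+n^{-1}\log n)/\Gamma^2$. The comparison is as follows.

| | [SWY, Theorem 2] | Theorem 1 |
|---|---|---|
| separation needed | $\mathcal S+\mathcal C\lesssim\Gamma^8$ | $\mathcal S\lesssim\Gamma^2$ |
| sample size needed | $n\gtrsim\Gamma^{-8}$ | $n/\log n\gtrsim\Gamma^{-2}$ |
| $\alpha$ at a fixed angle | $(\sqrt{\mathcal S+\mathcal C}+n^{-1/2})/\Gamma^2$ | $(\mathcal S+n^{-1}\log n)/\Gamma^2$ |
| smallest angle | $\sqrt{\Delta_n}$ | $E_n\log(1/E_n)$ |

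The second term in the minimum extends the theorem to mixtures whose overlap exceeds their gap. It is enough that $\phi$ and $\sigma/\gamma$ be small.

The deterministic core is a weak-$L^1$ estimate. It does not involve $b$, $r$ or $w_{\min}$.

**Theorem 2.** *Let $\varepsilon=K\sigma/\gamma$, so that $\varepsilon\le2K\phi/\gamma$. There is an orthonormal basis such that, for all $\theta\in(0,1]$ with $\theta\ge C(\phi+\omega(\varepsilon))$,*
$$\sum_m\pi_m\big\{|\sqrt{V_m}\,F-e_m|\ge\theta\big\}\le C\varepsilon/\theta .$$

Theorem 2 applies to partitioned graphs with positive semidefinite weight matrix, in particular to lazy graphs (see Section 6). There it gives a $\theta^{-1}$ tail in place of the $\theta^{-2}$ tail from [PSZ, MS].

In the setting of [GHH], the $\rho_m$ are $C^1$ probability densities on a closed manifold or on $\mathbb R^d$, and $\rho=\sum w_m\rho_m>0$. The operator $\Delta_\rho=-\rho^{-1}\operatorname{div}(\rho\nabla\cdot)$ has discrete spectrum. The indivisibility $\Theta>0$ satisfies $\int|\nabla f|^2\rho_m\ge\Theta\operatorname{Var}_{\rho_m}f$ for all $m$ and $f$. The other parameters are
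$$\mathcal S'=\max_{l\ne m}\int\rho_l\rho_m/\rho,\qquad\mathcal C'=\max_m\tfrac14\int|\nabla\log(\rho_m/\rho)|^2\rho_m .$$

**Theorem 3.** *Let $F$ consist of the first $K$ orthonormal eigenfunctions of $\Delta_\rho$. Let $\sigma$ be the $K$-th eigenvalue and $\varepsilon=K\sigma/\Theta$. There is an orthonormal basis such that*
$$\sum_m\rho_m\{|\sqrt{w_m}F-e_m|\ge\theta\}\le C\varepsilon/\theta$$
*for all $\theta\in(0,1]$ with $\theta\ge C\omega(\varepsilon)$. Moreover $\sigma\le K\mathcal C'/(1-(K-1)\sqrt{\mathcal S'})$ whenever the denominator is positive.*

The hypotheses of [GHH] imply $K\sqrt{\mathcal S'}<1$. So for fixed $K$, Theorem 3 replaces their $(\sqrt{\mathcal C'/\Theta}+\sqrt{\mathcal S'})/\theta^2$ by $(\mathcal C'/\Theta)/\theta$.

The coupling parameter disappears from the kernel results because of an unconditional eigengap inequality.

**Theorem 4.** *Let $\Lambda=1+\sum_m(\gamma_m^{-1}-1)\le K/\gamma$. Whatever the overlap,*
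$$1-\lambda_{K+1}\ge\frac1\Lambda,\qquad\|\Pi_{\mathcal Q}-\Pi_{\mathcal R}\|_{\rm HS}\le(2+\sqrt{2\Lambda})\Big(\sum_m\phi_m\Big)^{1/2}\le\frac{8K\sqrt{\mathcal S}}\Gamma .$$

Since $1/w_{\min}\ge K$, this improves [SWY, Theorem 1] by a factor of at least $\sqrt K/\Gamma$.

Section 6 proves the following sharpness statements.

- **(a)** The bound $\varepsilon/\theta$ is attained up to an absolute constant, for every $K$.
- **(b)** The logarithm in the smallest angle is necessary.
- **(c)** The bound $1/\Lambda$ is best possible, and for every $K$ the cone structure can fail completely with $K\phi/\gamma\le2$.
- **(d)** A sample size of order $1/\gamma$ is necessary.
- **(e)** The square root in [SWY, Theorem 1] cannot be removed.

We do not claim optimal dependence on $B,\kappa,w_{\min},\delta$, or optimal dependence of the smallest angle on $K$. We do not revisit the discrete-to-continuum estimates of [GHH].

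## 3. The eigengap: proof of Theorem 4

Replace $\mathcal X$ by $\mathcal X\times\{1,\dots,K\}$, put $P_m$ on the $m$-th copy, and let the kernel ignore the label. The original $L^2(P)$ embeds isometrically, $T$ becomes $T\oplus0$, and no parameter changes. So we may assume that the components live on disjoint sets, with indicators $1_m$.

We work in $L^2(D\,dP)$, with norm $\|\cdot\|$. The $f_j$ are orthonormal there. Put
$$\mathcal A(f)=\iint k(x,y)f(x)f(y)\,dP\,dP,\qquad\mathcal E(f)=\tfrac12\iint k(x,y)|f(x)-f(y)|^2\,dP\,dP .$$
Then $\|f\|^2=\mathcal A(f)+\mathcal E(f)$. The associated bilinear form satisfies $\mathcal E(g,f_j)=(1-\lambda_j)\langle g,f_j\rangle$ for all $g$. Define $\mathcal E_m$ like $\mathcal E$, with $\mu_m$ in place of $P$. For scalar or vector-valued $f$,
$$\sum_m\mathcal E_m(f)\le\mathcal E(f),\qquad\mathcal E_m(f)\ge\gamma_mU_m\operatorname{Var}_{\pi_m}f.\tag{1}$$

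The functions $g_m=1_m/\sqrt{V_m}$ are orthonormal, and $\mathcal E(g_m)=\phi_m$. Let $\mathcal I$ be their span. From $(a-a')^2\le2a^2+2a'^2$ we get
$$\mathcal E(g)\le2\phi\|g\|^2\qquad(g\in\mathcal I).\tag{2}$$
By the min–max principle, $\sigma\le2\phi$.

**Lemma 5.** *If $\pi_m(h)=0$ for every $m$, then $\mathcal A(h)\le(\Lambda-1)\sum_m\mathcal E_m(h)$.*

*Proof.* Let $k_x=k(x,\cdot)$ in the reproducing kernel Hilbert space $\mathcal H$. Put $z_m=\int h(x)k_x\,d\mu_m(x)$ and $\tau_m=\gamma_m^{-1}-1$. By (1),
$$\|z_m\|_{\mathcal H}^2=U_m\pi_m(h^2)-\mathcal E_m(h)\le\tau_m\mathcal E_m(h).$$
The triangle and Cauchy–Schwarz inequalities give
$$\mathcal A(h)=\Big\|\sum_mz_m\Big\|_{\mathcal H}^2\le\Big(\sum_m\tau_m\Big)\sum_m\mathcal E_m(h).\qquad\square$$

Imposing one mean-zero constraint per component is a familiar device for mixtures of diffusions; see [KLV]. There the norm splits over the components. Here it does not, because the degrees contain cross terms. Positive semidefiniteness is what controls those terms.

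*Proof of Theorem 4.* By Lemma 5 and (1), $\|h\|^2\le\Lambda\mathcal E(h)$ on a subspace of codimension at most $K$. Hence $1-\lambda_{K+1}\ge1/\Lambda$.

Identify $\mathcal R$ and $\mathcal Q$ with their images under the isometry $u\mapsto u/\sqrt D$. As in [PSZ], expanding in eigenfunctions gives $\operatorname{dist}(g_m,\mathcal R)^2\le\Lambda\phi_m$.

The function $\sqrt{D_m/(DV_m)}\in\mathcal Q$ has norm one, since $\int D_m\,dP=V_m$. Its inner product with $g_m$ is $V_m^{-1}\int\sqrt{D_mD}\,d\mu_m\ge1-\phi_m$. So $\operatorname{dist}(g_m,\mathcal Q)^2\le2\phi_m$.

For any subspace $\mathcal W$ of dimension at most $K$,
$$\|\Pi_{\mathcal I}-\Pi_{\mathcal W}\|_{\rm HS}^2\le2K-2\sum_m\|\Pi_{\mathcal W}g_m\|^2=2\sum_m\operatorname{dist}(g_m,\mathcal W)^2 .$$
The triangle inequality gives the first subspace bound. The second follows from $2+\sqrt{2\Lambda}\le2\sqrt{2K/\gamma}$, $\phi\le\mathcal S$ and $\gamma\ge\Gamma^2/8$. ∎

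## 4. The weak-type estimate

We test the eigenvalue equation against a truncation of the embedding. For scalar elliptic equations with $L^1$ data this idea is classical [St, BBGGPV]. We use a vector truncation, centred at a Huber location estimate. It is localized by a cutoff in the embedding space, in the spirit of [LOT].

### Proof of Theorem 2

We may assume that $\phi$ and $\varepsilon$ are below a small absolute constant, since otherwise the range of $\theta$ is empty. Let $\Sigma=\operatorname{diag}(1-\lambda_j)_{j\le K}$. Then $\|\Sigma\|=\sigma$ and $\mathcal E(F)\le K\sigma$.

**Step 1: the centres are orthonormal to first order.** Put $y_m=\sqrt{V_m}\,\pi_m(F)$. We find an orthonormal basis with
$$|y_m-e_m|\le8\varepsilon+32\phi\le1/8.\tag{3}$$

Let $z\in\mathbb R^K$ be a unit vector and $f=z\cdot F$. Put $\bar f=\sum_m\pi_m(f)1_m$ and $h=f-\bar f$. Since $\mathcal E_m(h)=\mathcal E_m(f)$, Lemma 5 gives $\mathcal A(h)\le(\Lambda-1)\sigma$. By (2),
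$$\mathcal E(h)\le2\sigma+4\phi\|\bar f\|^2\le2\sigma+8\phi(1+\|h\|^2).$$
Add these bounds and use $\phi\le1/16$ to get
$$\|f-\Pi_{\mathcal I}f\|^2\le\|h\|^2\le2(\Lambda+1)\sigma+16\phi\le\zeta:=4\varepsilon+16\phi .$$
So the matrix $M=(\langle f_j,g_m\rangle)_{j,m}$ has all singular values in $[\sqrt{1-\zeta},1]$. Its orthogonal polar factor is within $\zeta$ of $M$ in operator norm. Let $e_m$ be the columns of that factor and $p_m$ the columns of $M$. Then $|p_m-e_m|\le\zeta$.

The function $h'=f-\Pi_{\mathcal I}f$ satisfies $\int h'D\,d\mu_m=0$. Therefore, by Cauchy–Schwarz,
$$|z\cdot(y_m-p_m)|=\sqrt{V_m}\,|\pi_m(h')|=\frac{\sqrt{V_m}}{U_m}\Big|\int h'(D-D_m)\,d\mu_m\Big|\le\frac{\sqrt{\phi\zeta}}{1-\phi}\le\zeta .$$
This holds for every unit $z$, which proves (3).

**Step 2: concentration at every scale.** For a given $m$ write $Y=\sqrt{V_m}F$. We find numbers $A_m\ge0$ with $\sum_mA_m\le C\varepsilon$ and the following property: for every $s\in(0,1]$ there is $a\in\mathbb R^K$ with
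$$\pi_m\{|Y-a|\ge s\}\le A_m/s.\tag{4}$$

Put $v_m=\operatorname{Var}_{\pi_m}Y$. By (1) and $V_m\le2U_m$, we have $\sum_mv_m\le2\varepsilon$. Define
$$\chi=(1-2|Y-e_m|)_+,\qquad\mathcal N_m=\{\chi>0\}.$$
On $\mathcal N_m$ we have $|Y|>1/2$ and $\angle(F,e_m)<\pi/6$. In particular the sets $\mathcal N_m$ are disjoint. By (3) and Chebyshev's inequality,
$$\pi_m\{\chi<1/2\}\le64v_m<1.\tag{5}$$

Let $\operatorname{clip}$ be the nearest-point projection of $\mathbb R^K$ onto the ball of radius $s$ about $0$. It is the gradient of the Huber function $H$, which equals $|y|^2/2$ for $|y|\le s$ and $s|y|-s^2/2$ otherwise. By (5), the $C^1$ function $a\mapsto\pi_m(\chi H(Y-a))$ is coercive. Let $a$ be a minimizer, and put
$$G=\operatorname{clip}(Y-a),\qquad\Psi=\chi G .$$
The first-order condition says that $\pi_m(\Psi)=0$.

For a pair $(x,x')$ write $\nabla u=u(x)-u(x')$. Let $J_m$ be the indicator that $x$ or $x'$ lies in $\mathcal N_m$. Then
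$$\nabla\Psi=\chi(x)\nabla G+G(x')\nabla\chi,\qquad|G|\le s,\qquad|\nabla\chi|\le2|\nabla Y|J_m .$$
Projection onto a convex set satisfies $|\nabla G|^2\le\nabla G\cdot\nabla Y$. Using $0\le\chi\le1$ and $s\le1$, we obtain
$$|\nabla\Psi|^2\le2\chi(x)\,\nabla G\cdot\nabla Y+8s^2|\nabla Y|^2J_m\le2\,\nabla\Psi\cdot\nabla Y+12s|\nabla Y|^2J_m.\tag{6}$$

The eigenvalue equation, and $|Y|\le2|Y|^2$ on $\mathcal N_m$, give
$$\mathcal E(\Psi,Y)=\int\Psi\cdot\Sigma Y\;D\,dP\le2s\sigma V_m\int_{\mathcal N_m}|F|^2D\,dP .$$
Integrate (6) against $\frac12k\,dP\,dP$ and apply (1). The result is $\pi_m(|\Psi|^2)\le s\beta_m$, where
$$\beta_m=\frac2\gamma\Big(4\sigma\int_{\mathcal N_m}|F|^2D\,dP+6\iint k\,|\nabla F|^2J_m\,dP\,dP\Big).$$
This number does not depend on $s$. Since the $\mathcal N_m$ are disjoint, $\sum_mJ_m\le2$, and so
$$\sum_m\beta_m\le\frac2\gamma\big(4K\sigma+24\,\mathcal E(F)\big)\le56\varepsilon .$$

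If $\chi\ge1/2$ and $|Y-a|\ge s$, then $|\Psi|\ge s/2$. Markov's inequality and (5) now give (4) with $A_m=4\beta_m+64v_m$.

**Step 3: recentring at $e_m$.** Let $Y,Y'$ be independent copies under $\pi_m$. By (4),
$$\Pr\{|Y-Y'|\ge t\}\le4A_m/t\qquad(0<t\le2).$$
This probability is also at most $2v_m/t^2$ for all $t>0$. Hence
$$\mathbb E|Y-Y'|\le\int_0^1\min(1,4A_m/t)\,dt+2v_m\le C\omega(\varepsilon).$$
By Jensen's inequality and (3), $\mathbb E|Y-e_m|\le\eta:=C(\phi+\omega(\varepsilon))$.

If $\theta\ge4\eta$, then $|Y'-e_m|\le\theta/2$ with probability at least $1/2$. By independence,
$$\tfrac12\Pr\{|Y-e_m|\ge\theta\}\le\Pr\{|Y-Y'|\ge\theta/2\}\le8A_m/\theta .$$
Summing over $m$ completes the proof. ∎

### Proof of Theorem 3

Use the measure $\rho\,dx$ in place of $D\,dP$, and take
$$\mathcal E(f)=\int|\nabla f|^2\rho,\quad\mathcal E_m(f)=w_m\int|\nabla f|^2\rho_m,\quad\pi_m=\rho_m\,dx,\quad U_m=V_m=w_m .$$
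Then (1) holds with $\Theta$ in place of $\gamma_m$. Let $\Sigma$ be the diagonal matrix of the first $K$ eigenvalues of $\Delta_\rho$. Again we may assume that $\varepsilon$ is small.

With $y_m=\sqrt{w_m}\,\pi_m(F)$, orthonormality of the eigenfunctions reads
$$I=\sum_my_my_m^\top+\sum_mw_m\operatorname{Cov}_{\pi_m}(F).$$
By (1), the last sum has operator norm at most $\sigma/\Theta$. Polar decomposition gives an orthonormal basis with $|y_m-e_m|\le\sigma/\Theta$. This is (3) with $\phi=0$.

Inequality (6) holds almost everywhere for weak gradients, with $J_m=1_{\mathcal N_m}$. This follows from the product and chain rules, because $\Psi$ is a Lipschitz function of $F$. Steps 2 and 3 then apply with $\phi=0$, the double integral term in $\beta_m$ being replaced by $12\int_{\mathcal N_m}|\nabla F|^2\rho$.

For the last claim, use the test functions $\sqrt{\rho_m/\rho}$ of [GHH]. They have unit norm and energy at most $\mathcal C'$. Their pairwise inner products are $\int\sqrt{\rho_l\rho_m}\le\sqrt{\mathcal S'}$. So their Gram matrix is at least $(1-(K-1)\sqrt{\mathcal S'})I$, while their energy matrix has trace at most $K\mathcal C'$. The min–max principle gives the bound on $\sigma$. ∎

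## 5. Sampling

We apply Theorem 2 directly to the empirical mixture. The sample therefore only has to preserve the parameters up to constant factors.

We use the matrix Chernoff bound [T, Theorem 1.1]. Let $H_1,\dots,H_n$ be i.i.d. positive semidefinite matrices of dimension at most $N$, with $\|H_i\|\le R$ and $\mathbb EH_i\succeq gI$. Then
$$\Pr\Big\{\frac1n\sum_iH_i\not\succeq\frac g2I\Big\}\le Ne^{-ng/(8R)}.\tag{7}$$

For a probability measure $\nu$, write $D_\nu(x)=\int k(x,y)\,d\nu(y)$. Suppose that $D_Q\ge b/B$ on the support of $Q$, and let $\hat Q$ be the empirical measure of $n$ draws $X_i$ from $Q$. For $0<\eta\le1$,
$$\Pr\Big\{\max_i\Big|\frac{D_{\hat Q}(X_i)}{D_Q(X_i)}-1\Big|>\eta+\frac Bn\Big\}\le2ne^{-n\eta^2/(3B)}.\tag{8}$$
To see this, condition on $X_i$ and replace the term $k(X_i,X_i)$ by $k(X_i,X')$ for a fresh draw $X'$. This changes the ratio by at most $B/n$. Then apply the scalar Chernoff bound.

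Additive perturbation bounds preserve a gap $\gamma$ once $n\gtrsim\gamma^{-2}$. The next lemma needs only the first power.

**Lemma 6.** *Let $Q$ be as above, with gap at least $\gamma$. If $\delta\le1/2$ and $n\ge C(B/\gamma)\log(n/\delta)$, then $\hat Q$ has gap at least $\gamma/324$ with probability at least $1-\delta$.*

*Proof.* It suffices to bound the failure probability by an absolute multiple of $\delta$.

*Reduction to a finite space.* Let $N=\lceil n^2/\delta\rceil$. Let $\nu$ be the empirical measure of $N$ draws from $Q$, viewed as the uniform measure on the index set $[N]$.

Put $\psi_x=k_x/\sqrt{D_Q(x)}$, so that $\|\psi_x\|_{\mathcal H}^2\le B$. The operator $\int\psi_x\otimes\psi_x\,dQ$ has the same nonzero spectrum as the normalized operator of $Q$. Its second eigenvalue is thus at most $1-\gamma$.

Its empirical version under $\nu$ has mean squared Hilbert–Schmidt error at most $B^2/N$. The error is therefore at most $\gamma/4$, except with probability $16B^2/(N\gamma^2)\le\delta$. In that case the $N\times N$ matrix $k(x,y)/(N\sqrt{D_Q(x)D_Q(y)})$ has second eigenvalue at most $1-3\gamma/4$.

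By (8) with $N$ draws and $\eta=\gamma/8$, we have $D_\nu\ge(1-\gamma/4)D_Q$ on $[N]$, except with probability $\delta$. Normalizing by $D_\nu$ instead of $D_Q$ multiplies each eigenvalue by at most $(1-\gamma/4)^{-1}$. Hence
$$\operatorname{gap}(\nu)\ge\gamma/2,\qquad k(x,y)\le2BD_\nu(x)\quad(x,y\in[N]).\tag{9}$$

Now draw $n$ indices independently from $\nu$. They are distinct except with probability $\delta$. Conditionally on their being distinct, the corresponding points are an i.i.d. sample from $Q$. So it suffices to prove the conclusion for a sample from a fixed $\nu$ satisfying (9).

*Sampling one side of a bipartite graph.* Call a probability measure $\xi$ on $[N]$ *regular* if $\frac12D_\nu\le D_\xi\le\frac32D_\nu$ on $[N]$. Split the sample into two parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, with empirical measures $\nu_1$ and $\nu_2$. By the scalar Chernoff bound, both are regular except with probability $\delta$.

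For regular $\xi,\xi'$, consider the matrix
$$k(x,y)\sqrt{\frac{\xi(x)\,\xi'(y)}{D_{\xi'}(x)\,D_\xi(y)}} .$$
Its largest singular value is $1$. Let $s(\xi,\xi')$ be the second, and put $g(\xi,\xi')=1-s(\xi,\xi')^2$. Then $g$ is symmetric in its arguments. Positive semidefiniteness and (9) give $g(\nu,\nu)\ge\gamma/2$.

Define the quadratic forms
$$H_y(f)=\min_a\int k(x,y)(f(x)-a)^2\,d\xi(x).$$
Expanding the square shows that $g(\xi,\xi')$ is the largest $g\le1$ such that, for all $f$,
$$\int H_y(f)\,d\xi'(y)\ge g\min_a\int(f-a)^2D_{\xi'}\,d\xi.\tag{10}$$

Fix a regular $\xi$ that is independent of $\nu_i$ and has $g(\xi,\nu)\ge\gamma/6$. Regard $H_y$ as an operator on the orthogonal complement of the constants in $L^2(D_\nu\xi)$. By (9), $0\preceq H_y\preceq2BI$. By (10), its mean over $y\sim\nu$ is at least $g(\xi,\nu)I$.

By (7), its mean under $\nu_i$ is at least $\frac12g(\xi,\nu)I$, except with probability $\delta$. If $\nu_i$ is also regular, (10) gives
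$$g(\xi,\nu_i)\ge g(\xi,\nu)/3 .$$
Apply this first with $\xi=\nu$ and $i=1$. By symmetry, $g(\nu_1,\nu)\ge\gamma/6$. Then apply it conditionally on $\nu_1$, with $\xi=\nu_1$ and $i=2$. We get $g(\nu_1,\nu_2)\ge\gamma/18$, and so $1-s(\nu_1,\nu_2)\ge\gamma/36$.

*The whole sample.* The bipartite graph with edge weights $k(x,y)\nu_1(x)\nu_2(y)$ has second normalized eigenvalue at most $s(\nu_1,\nu_2)$. Hence
$$\iint k\,(f(x)-f(y))^2d\nu_1d\nu_2\ge\frac\gamma{36}\min_a\Big[\int(f-a)^2D_{\nu_2}d\nu_1+\int(f-a)^2D_{\nu_1}d\nu_2\Big].$$
The full empirical measure is $\hat\nu=t\nu_1+(1-t)\nu_2$ with $t\in[\frac13,\frac23]$. Its Dirichlet form is at least $2/9$ times the left side. Regularity gives $D_{\hat\nu}\le3D_{\nu_i}$, so the bracket is at least $\frac12\int(f-a)^2D_{\hat\nu}\,d\hat\nu$. Thus $\operatorname{gap}(\hat\nu)\ge\gamma/324$. ∎

### Proof of Theorem 1

We may assume $\phi\le1/4$, since otherwise the range of $\theta$ is empty. Hats denote quantities of the empirical mixture on $\{1,\dots,n\}$, whose components are the label classes. Let $n_m$ be the class sizes. Since $n\ge K$, union bounds over $m$ only affect constants. Each of the four groups of estimates below holds with probability at least $1-\delta/4$.

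**Sizes, degrees and gaps.** Apply the Chernoff bound to $n_m$. Conditionally on the labels, apply the Chernoff bound, (8) and Lemma 6 to each class. For all $m$, and all $i$ with $Z_i=m$, this gives
$$n_m\ge\frac{nw_m}2,\qquad\frac12\le\frac{\int q_m^2\,d\hat P_m}{\int q_m^2\,dP_m}\le\frac32,\qquad\frac12\le\frac{\hat q_m^2(X_i)}{q_m^2(X_i)}\le2,\qquad\hat\gamma\ge\frac\gamma{324}.$$
Consequently
$$\hat V_m\ge\hat U_m\ge U_m/16,\qquad\hat\pi_m(i)\ge\frac1{6\kappa n_m}\quad(Z_i=m).\tag{11}$$

**Overlap.** We have $\hat\phi_m\hat V_m=n^{-2}\sum_{Z_i=m,\,Z_j\ne m}k(X_i,X_j)$. This is at most the U-statistic $W_m$ with kernel $\frac12k\cdot1\{\text{exactly one label is }m\}$. That kernel takes values in $[0,b]$ and has mean $\phi_mV_m$.

Following Hoeffding [H], write $W_m$ as an average of means of $n'=\lfloor n/2\rfloor$ independent terms. Jensen's inequality gives
$$\mathbb E\exp(n'W_m/b)\le\exp\big((e-1)n'\phi_mV_m/b\big).$$
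By Markov's inequality, $W_m\le2\phi_mV_m+Cb\log(n/\delta)/n$ for all $m$. Combining this with (11), $V_m\le2U_m$ and $U_m\ge w_{\min}^2r^2$, we obtain
$$\hat\phi\le C\phi_n,\qquad\hat\sigma\le2\hat\phi\le C\phi_n .$$

**Empirical norms of the population eigenfunctions.** On the support of $P$ we have $D\ge w_{\min}r^2$. Since $\lambda_K\ge1/2$, Mercer's theorem gives
$$D(x)|F(x)|^2\le2k(x,x)/D(x)\le2B/w_{\min}.$$
Also $\int FF^\top D\,dP=I$. By (7), and by (8) with $B/w_{\min}$ in place of $B$,
$$\int FF^\top\hat D\,d\hat P\succeq I/4 .$$

**Their empirical energy.** Since $\mathbb E\,\hat{\mathcal E}(F)\le\mathcal E(F)\le K\sigma$, Markov's inequality gives $\hat{\mathcal E}(F)\le4K\sigma/\delta$.

The last two estimates and the min–max principle give $\hat\sigma\le16K\sigma/\delta$. Altogether, $\hat\phi\le C\phi_n$ and $K\hat\sigma/\hat\gamma\le C\varepsilon_n$.

Each $\Phi(X_i)$ is a positive multiple of $\hat F(i)$. A vector at distance less than $\sin\theta$ from $e_m$ makes an angle less than $\theta$ with it. So we apply Theorem 2 to the empirical mixture at radius $\sin\theta\ge\theta/2$. By (11), passing from $\hat\pi_m$ to the uniform measure on class $m$ costs a factor of at most $6\kappa$. ∎

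## 6. Sharpness

Let $W$ be a nonnegative positive semidefinite matrix on a finite partitioned set, with positive diagonal and row sums $\deg(x)$. Take $P\propto\deg$ and $k(x,y)=W_{xy}/(P(x)P(y))$. Let the $P_m$ be the conditional laws on the parts. Then $D\,dP=\deg$, and $T$ is the normalized adjacency operator of $W$.

When we specify degrees and edges, loops supply the remaining degree. They will supply at least half of it, so $W$ is diagonally dominant and hence positive semidefinite.

On a fixed finite space with $\lambda_K>\lambda_{K+1}$, the angles between embedded points depend continuously on $P$ and $k$. So the cone examples below also apply to large samples. They also persist when a small constant is added to $k$ to make it strictly positive.

### (a) The trade-off

Let $g\le1/4$, $\epsilon\le10^{-3}$ and $4\epsilon\le\theta\le1/8$. Put $v=\epsilon/(8\theta)$. Take a path $x,y,z$ with degrees $1,v,1$, edge weights $W_{xy}=gv$ and $W_{yz}=g\epsilon$, and parts $\{x,y\}$ and $\{z\}$. Then $\phi=g\epsilon$, $\gamma\ge g$ and $\Lambda\le1/g$.

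Let $\Pi$ be the projection onto the top two eigenvectors of the normalized matrix. The constant eigenfunction gives $|F(x)|^2=\Pi_{xx}\in[\frac13,1]$. The proof of Theorem 4 gives $|F(z)|^2=\Pi_{zz}\ge1-\epsilon$. Also
$$(F(x)\cdot F(z))^2=\Pi_{xz}^2\le\Pi_{zz}(1-\Pi_{zz})\le\epsilon .$$
Hence $|\cos\angle(F(x),F(z))|\le0.06$.

The eigenvalue equation at $y$ is
$$\big((1+8\theta)I-\Sigma/g\big)F(y)=F(x)+8\theta F(z).$$
Since $8\theta|F(z)|\ge7\theta|F(x)|$, the right side makes an angle of at least $\arctan(6\theta)\ge5\theta$ with $F(x)$. Since $\|\Sigma/g\|\le2\epsilon$, the left side makes an angle of at most $\arcsin(2\epsilon)\le\theta$ with $F(y)$. Therefore $\angle(F(x),F(y))\ge4\theta$.

Every cone of angle $\theta$ thus misses $x$ or $y$. It misses mass at least $v/2=\epsilon/(16\theta)$ under both $P_1$ and $\pi_1$.

For general $K$, take $\lfloor K/2\rfloor$ disjoint copies, plus an isolated vertex if $K$ is odd. Each copy has two eigenvalues at least $1-2g\epsilon$ and a third at most $1-g$. So the top eigenspace is the direct sum of those of the pieces. The exceptional masses sum to at least $cK\epsilon/\theta$, while $\varepsilon\le2K\epsilon$.

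### (b) The logarithm

Let $g=1/4$. Each of two components is a path $0,\dots,L$, with $\deg(i)=2^i$ and $W_{i,i+1}=g2^i$. Join the two vertices labelled $0$ by an edge of weight $g$. Then $\phi\le g2^{-L}$.

Young's convolution inequality gives
$$\sum_i2^i(f(i)-f(L))^2\le(1-2^{-1/2})^{-2}\sum_i2^i(f(i+1)-f(i))^2 .$$
So $\gamma\ge g/12$ and $\varepsilon\le48\cdot2^{-L}$.

Consider functions that are odd under exchanging the two paths. By Perron–Frobenius, the top odd eigenfunction $f$ is positive on the first path. Its Rayleigh quotient $\mathcal E(f)/\|f\|^2$ is at most $2\phi$. For large $L$, Theorem 4 shows that $f$ is the second eigenfunction. Normalize it by $\int f^2\,dP=1$.

Summing the eigenvalue equation along the first path gives
$$2gf(0)=\sigma\sum_{j\ge0}2^jf(j),\qquad g2^i\big(f(i+1)-f(i)\big)=\sigma\sum_{j>i}2^jf(j).$$
Thus $f$ is increasing. Telescoping gives $f(L)\le5\sigma2^Lf(L)/g$, so $\sigma2^L/g\ge1/5$. The second identity then gives $f(L)-f(i)\ge2^{-i}f(L)/5$ for $i<L$. Hence
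$$1\le f(L)\int f\,dP_1\le f(L)^2\big(1-L2^{-L}/10\big).$$

The two vertices labelled $L$ are embedded in the directions $(1,\pm f(L))$. The angle between these is at least $\pi/2+cL2^{-L}$. Each vertex carries more than half of its component. So two orthogonal cones that each contain half of their component must have $\theta\ge cL2^{-L}\ge c'\omega(\varepsilon)$.

### (c) The eigengap and the separation threshold

Fix target gaps $\gamma_m\in(0,1)$, and put $\tau_m=\gamma_m^{-1}-1$. Component $m$ has vertices $o_m$ and $t_{mj}$ for $1\le j\le K-1$. For $s\ge0$, let
$$W=\sum_m\Big(1_{o_m}+\eta\tau_m\sum_j1_{t_{mj}}\Big)^{\otimes2}+\eta\sum_j\Big(\sum_m\tau_m1_{t_{mj}}\Big)^{\otimes2}+\frac sK\Big(\sum_m1_{o_m}\Big)^{\otimes2}.$$

Let $\eta\to0$. The normalized matrix of component $m$ tends to $\operatorname{diag}(1,1-\gamma_m,\dots,1-\gamma_m)$. The normalized matrix of the mixture tends to a block diagonal matrix with the following blocks:

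- On $\{o_m\}_m$, the block is $(I+\frac sK\mathbf 1\mathbf 1^\top)/(1+s)$. Its eigenvalues are $1$ and $1/(1+s)$.
- For each $j$, the block on $\{t_{mj}\}_m$ is $(\sqrt{\tau_l\tau_m}/\Lambda)_{l,m}$. Its only nonzero eigenvalue is $1-1/\Lambda$.

With $s=0$ we get $1-\lambda_{K+1}\to1/\Lambda$. So the first bound of Theorem 4 is best possible for every choice of gaps.

Now take all $\gamma_m=\gamma\le1/2$, and choose $s$ with $s/(1+s)=2\gamma/K>1/\Lambda$. Then $K\phi/\gamma\to2(K-1)/K<2$. The limiting top eigenspace is spanned by the constant vector on $\{o_m\}_m$ and one vector from each of the other $K-1$ blocks. All the $o_m$ are therefore embedded in asymptotically the same direction, although $P_m(o_m)\to1$.

### (d) The sample size

Use the linear kernel on four points of $\mathbb R^3$:
$$x=(1,0,0),\quad y=(0,1,0),\quad z=(1,1,0),\quad u=(\eta,0,1).$$
Let $P_1$ give masses $\frac{1-p}2,\frac{1-p}2,p$ to $x,y,z$. Let $P_2=\delta_u$ and $w_1=w_2=\frac12$. Then $B\le4$, $\gamma=2p/(1+p)$ and $\phi=O(\eta)$, where $\eta>0$ may be arbitrarily small.

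If $n=\lfloor1/\gamma\rfloor$, the point $z$ is absent from the sample with probability at least $1/2$. When $z$ is absent and the other three points occur, the sample graph has exactly two connected components, $\{x,u\}$ and $\{y\}$. Then $x$ and $u$ are embedded in the same direction.

So for small $p$, with probability at least $1/3$, every orthonormal basis has $\alpha_1(\pi/4)+\alpha_2(\pi/4)\ge1/3$.

### (e) The square root

On $\{1,2\}^2$, let
$$k\big((m,i),(m',i')\big)=1\{m=m'\}+\eta\,ii' .$$
Let $P_m$ be uniform on $\{m\}\times\{1,2\}$, with equal weights. As $\eta\to0$, we have $\mathcal S\asymp\eta$, $\mathcal C=O(\eta^2)$ and $\Gamma\to1$.

The operator $T$ is within $O(\eta)$ of the projection onto the span of the two component indicators. Hence so is $\Pi_{\mathcal R}$.

On the other hand, $q_1(2,i)=\sqrt{3\eta i/2}$ depends on $i$. So $q_1$, which has norm of order one, lies at distance at least $c\sqrt\eta$ from that span. Therefore
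$$\|\Pi_{\mathcal Q}-\Pi_{\mathcal R}\|_{\rm HS}\ge c\sqrt{\mathcal S+\mathcal C}$$
for all small $\eta$. ∎
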